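\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Btr}{B^{\rm tr}}
\newcommand{\Br}{B^{\rm r}}

\begin{document}

\title[Wiegner's theorem and homogeneous flows]
{On the failure of Wiegner's theorem for homogeneous Navier--Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiegner's theorem and its converse say that, up to a critical rate, a Leray solution of the Navier--Stokes equations has the same algebraic decay as the heat flow of its initial datum. The classical decay laws of homogeneous turbulence rest on a similar principle for the mean energy. We show that this principle fails at every algebraic rate. For $n\ge3$ and each $0<\alpha\le1$ we construct a global smooth almost periodic flow in $\R^n$ whose initial frequencies lie in a shell, so that the heat flow decays exponentially, and whose mean energy is bounded above and below by multiples of $(1+t)^{-\alpha}$. In the plane we obtain the rate $\alpha=1$. We give applications to homogeneous statistical solutions and to Leray solutions. We also prove that the planar flow arising from a generic continuous velocity vanishing at infinity is unbounded in time.
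\end{abstract}

\maketitle

\section{Introduction}

The energy decay of Leray solutions \cite{Leray} of the unforced Navier--Stokes equations in $\R^n$ is governed by the low frequencies of the initial datum. Building on work of Schonbek \cite{Schonbek}, Wiegner \cite{Wiegner} proved that $\|e^{t\Delta}u_0\|_{L^2}^2=O(t^{-\alpha})$ implies $\|u(t)\|_{L^2}^2=O(t^{-\alpha})$, for $0<\alpha\le(n+2)/2$. The converse is due to Skal\'ak \cite{Skalak} and to Brandolese, Perusato and Zingano \cite{BPZ}. The latter authors deduced from it which decay behaviors are generic in the sense of Baire. Non-algebraic rates are studied in \cite{BPP}.

The same question is basic in the theory of homogeneous turbulence \cite{Batchelor}. There the flow fills the space, the total energy is infinite, and one studies the energy per unit volume. The classical predictions again read the decay from the initial spectrum near the origin. A spectrum of order $k^4$ leads to Kolmogorov's law $t^{-10/7}$ \cite{Kolmogorov}, and one of order $k^2$ to Saffman's law $t^{-6/5}$ \cite{Saffman}. See \cite{ET} for a heuristic discussion of the limits of this reasoning. A mathematical framework is provided by homogeneous statistical solutions \cite{VF,FT83}, but the decay results we know of are perturbative. Small data in $BMO^{-1}$ give $\|u(t)\|_\infty^2=O(1/t)$ \cite{KT}. Small almost periodic data decay exponentially if the nonzero sums of their frequencies stay away from the origin \cite{GIMS}. One would like to know whether some form of Wiegner's theorem holds for large homogeneous flows.

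We show that it does not: \emph{in dimension $n\ge3$, the mean energy can decay at an arbitrarily slow algebraic rate, even if the initial datum has no low frequencies at all}. This is Theorem~\ref{th:main}. The flows we construct are global and smooth, and they carry out an inverse cascade through infinitely many scales, with a Reynolds number that tends to infinity. As a consequence, there is a homogeneous and isotropic statistical solution with initial spectrum in a shell whose energy decays more slowly than every power of $t$ (Corollary~\ref{cor:stat}). Another consequence is that Leray solutions can follow these slow rates for arbitrarily long times (Corollary~\ref{cor:leray}).

Our second result concerns bounded flows in the plane. They are global \cite{GMS}. Improving an estimate of Zelik \cite{Zelik}, Gallay \cite{Gallay} showed that $\|u(t)\|_\infty$ grows at most linearly. It stays bounded if the flow is periodic in one direction \cite{GS}. These works leave open whether it stays bounded in general, and to our knowledge no growing solution was known. We prove that \emph{for a generic continuous datum vanishing at infinity, $\|u(t)\|_\infty$ is unbounded}. This is Theorem~\ref{th:gen}, a counterpart of the genericity theorems of \cite{BPZ}. Its proof is short and independent of the rest of the paper.

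The elementary step of our cascade, in which two close frequencies produce a low one, is that of Bourgain and Pavlovi\'c \cite{BP}. The idea of iterating it, with the later steps encoded in modulations of the first wave, is due to Coiculescu and Palasek \cite{CP}. See also \cite{MNY} for the planar case and \cite{Palasek} for norm growth. These are the closest earlier works. Their cascades take place on a torus and end in finite time. Ours never ends, which creates two difficulties. First, a slow rate requires waves whose Reynolds number is almost as large as the ratio of consecutive scales, and such waves are strongly unstable. We control them through a null structure of nearly orthogonal frequencies, and through analytic weights that decrease in time, as in \cite{Chemin,PZZ}. Second, the cascade amplifies its own errors at each step. We find a norm in which one step is a hyperbolic map, and select the datum by the Lyapunov--Perron method.

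We do not decide whether the mean energy always tends to zero. In the plane we reach only the rate $1/t$. The flows of Theorem~\ref{th:main} are special, and we make no claim about the decay of typical turbulence.

\medskip
\paragraph{\bf Notations.}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, $\mathbb P$ for the Leray projector, and $\langle f\rangle$ for the mean value of an almost periodic function~$f$. In the plane, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\xi\times\eta$ is the determinant of $\xi$ and~$\eta$. The notation $A(t)\lesssim B(t)$ stands for $A(t)\le cB(t)$ with $c$ independent of~$t$. The symbol $A\asymp B$ means that $A\lesssim B\lesssim A$.

\section{Slow decay for data without low frequencies}

We consider the equations
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla p=\Delta u,\qquad \nabla\cdot u=0,\qquad u(0)=u_0
\end{equation}
in $\R^n$. For bounded data, a solution is a mild solution: it is bounded on compact time intervals and satisfies
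\[
u(t)=e^{t\Delta}u_0-\int_0^te^{(t-s)\Delta}\mathbb P\nabla\cdot(u\otimes u)(s)\dd s .
\]
Such a solution is unique, and smooth for $t>0$; see \cite[Section~4]{KNSS}.

\begin{Theorem}\label{th:main}
Let $n\ge3$ and $0<\alpha\le1$, or let $n=2$ and $\alpha=1$. There is a real divergence-free field
\[
u_0(x)=\sum_{j\ge0}\bigl(a_je^{i\zeta_j\cdot x}+\bar a_je^{-i\zeta_j\cdot x}\bigr),
\qquad \sum_{j\ge0}|a_j|<\infty,\qquad \tfrac34\le|\zeta_j|\le\tfrac54,
\]
such that the solution of \eqref{NS} is global, is almost periodic in $x$, and satisfies
\begin{equation}\label{eq:main}
(1+t)^{-\alpha}\lesssim\langle|u(t)|^2\rangle\le\|u(t)\|_\infty^2\lesssim(1+t)^{-\alpha},\qquad t\ge0 .
\end{equation}
\end{Theorem}

For these data, $\|e^{t\Delta}u_0\|_\infty\lesssim e^{-t/2}$.

The mechanism is the following. A wave of frequency $\xi_0$, modulated at a much lower frequency $\xi_1$, leaves behind a wave of frequency $\xi_1$ when it dies. If the modulation is itself modulated, the process starts again. Let $\Lambda$ be the ratio of consecutive scales. We keep the Reynolds number $R$ of the horizontal velocity fixed from one scale to the next, so that its energy is of order $1/t$. The third component is a passive scalar. At each step it passes a fraction of order $R/\Lambda$ of its amplitude to the next scale, which suggests taking $R$ of order $\Lambda^{1-\alpha}$.

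\subsection{The equations in Fourier variables}

Fix $0<\alpha<1$; the case $\alpha=1$ will be a by-product. We look for $u=(\nabla^\perp\psi,w,0,\dots,0)$ depending only on $(x_1,x_2)$ and $t$. The equations become
\begin{equation}\label{eq:red}
\partial_t\Delta\psi+\nabla^\perp\psi\cdot\nabla\Delta\psi=\Delta^2\psi,
\qquad
\partial_tw+\nabla^\perp\psi\cdot\nabla w=\Delta w .
\end{equation}
There are two parameters: a small number $\eps\in(0,\frac12)$, and an integer $\Lambda\ge20$ that is large in terms of $\alpha$ and $\eps$. We set
\[
\beta=\Lambda^{\alpha-1},\qquad R=\eps^{-3}\Lambda^{1-\alpha},\qquad
\tau=(\log\Lambda)^4,\qquad L=\log(\eps^{-2})>1,
\]
and assume $\beta\le\frac12$. In this section $C$ denotes absolute constants, and $o(1)$ refers to the limit $\Lambda\to\infty$ with $\alpha$ and $\eps$ fixed.

Let $e_0,e_1\in\R^2$ be unit vectors with $e_0\cdot e_1=\beta$ and $e_0\times e_1>0$, and let $S$ be the reflection that exchanges them. If $\xi=pe_0+qe_1$, then $|p|,|q|\le2|\xi|$. Define
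\[
\xi_j=\Lambda^{-j}S^je_0\quad(j\in\Z),\qquad
\eta_j=\xi_1+\dots+\xi_j,\qquad \zeta_j=\xi_0+\eta_j\quad(j\ge0),
\]
with $\eta_0=0$. Note that $|\eta_j|\le\frac18$. The $\xi_j$ generate the group $G=\Z[1/\Lambda]e_0+\Z[1/\Lambda]e_1$. We write $G^*=G\setminus\{0\}$ and
\begin{equation}\label{eq:ansatz}
\psi=R\sum_{\xi\in G^*}U_1(\xi,t)e^{i\xi\cdot x},\qquad
w=\sum_{\xi\in G^*}|\xi|^\alpha U_2(\xi,t)e^{i\xi\cdot x},
\end{equation}
where $U=(U_1,U_2)$ is real and even in $\xi$. We put $|U|=\max(|U_1|,|U_2|)$. The nonlinear terms are divergences, so they do not create the zero frequency. After symmetrizing the first equation, \eqref{eq:red} reads
\begin{equation}\label{eq:sys}
(\partial_t+|\xi|^2)U_i(\xi)=\sum_{\xi'+\xi''=\xi}M_i(\xi',\xi'')\,U_1(\xi')\,U_i(\xi''),\qquad i=1,2,
\end{equation}
where all frequencies are in $G^*$ and
\[
M_1=R\,(\xi'\times\xi'')\,\frac{|\xi''|^2-|\xi'|^2}{2|\xi|^2},\qquad
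M_2=R\,(\xi'\times\xi'')\,\frac{|\xi''|^\alpha}{|\xi|^\alpha}.
\]

The map $\xi\mapsto\tilde\xi=\Lambda S\xi$ is an automorphism of $G$. It sends $\xi_j$ to $\xi_{j-1}$, and $\eta_j$ to $\zeta_{j-1}$ for $j\ge1$. It multiplies $M_1$ and $M_2$ by $-\Lambda^2$. Hence \eqref{eq:sys} is invariant under the change of unknown
\begin{equation}\label{eq:scal}
\tilde U(\tilde\xi,t)=-U(\xi,\tau+\Lambda^2t).
\end{equation}
We shall solve \eqref{eq:sys} on $[0,\tau]$ and then iterate by means of \eqref{eq:scal}.

\subsection{Weights and null structure}

Let $H=\Z\xi_{-1}+\Z\xi_0$. Every $\xi\in G$ can be written, in many ways, as a finite sum
\[
\xi=h+\sum_{j\ge1}n_j\eta_j,\qquad h\in H,\quad n_j\in\Z .
\]
Taking the infimum over these representations, we define
\[
N(\xi)=\inf\sum_j|n_j|,\qquad
\Phi_\sigma(\xi)=\inf\sum_j(jL-\sigma)|n_j|\quad(0\le\sigma\le L).
\]
We also set $P(\xi)=1+N(\xi)+|\xi|$. These functions are even and subadditive, and
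\begin{equation}\label{eq:drop}
\Phi_{\sigma}(\xi)\le\Phi_{\sigma'}(\xi)-(\sigma-\sigma')N(\xi),\qquad \sigma'\le\sigma .
\end{equation}
The map $\xi\mapsto\tilde\xi$ sends $H$ into $H$, and $\eta_j$ into $\eta_{j-1}+H$. Therefore
\begin{equation}\label{eq:shift}
N(\tilde\xi)\le N(\xi),\qquad \Phi_0(\tilde\xi)\le\Phi_L(\xi).
\end{equation}
For $j\ge1$, the vector $\xi_j$ is not in the group generated by $\xi_{-1},\dots,\xi_{j-1}$. So every representation of $\zeta_j$ has $n_i\ne0$ for some $i\ge j$, and
\begin{equation}\label{eq:zeta}
\Phi_0(\zeta_j)=jL,\qquad 2\le P(\zeta_j)\le4\qquad(j\ge0).
\end{equation}

The next lemma says that a frequency with a short representation is close to one of the two axes.

\begin{Lemma}\label{lem:geo}
Let $\xi=pe_0+qe_1\in G^*$ and $N=N(\xi)$. Then
\begin{equation}\label{eq:g1}
|q|\le8(N+|\xi|^2)/\Lambda .
\end{equation}
If $|\xi|\le\frac14$, then
\begin{equation}\label{eq:g2}
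|\xi|\le4N/\Lambda,\qquad |pq|\le16N|\xi|^2/\Lambda,
\end{equation}
and in particular $N\ge1$.
\end{Lemma}

\begin{proof}
A representation that realizes $N$ gives $\xi=\sum_{i\ge-1}m_i\xi_i$, with integers $m_i$ such that $|m_i|\le N$ for $i\ge1$. For $k\ge0$, let $r_k=q$ if $k$ is even and $r_k=p$ if $k$ is odd. Then $r_k$ is the sum of $m_i\Lambda^{-i}$ over the indices $i$ with the parity of $k+1$. The terms with $i\le k-1$ lie in $\Lambda^{1-k}\Z$, and the others add up to at most $2N\Lambda^{-k-1}$ in modulus. Since $|r_k|\le2|\xi|$, we obtain
\[
|\xi|\le\tfrac14\Lambda^{1-k}\quad\Longrightarrow\quad
|r_k|=\operatorname{dist}(r_k,\Lambda^{1-k}\Z)\le2N\Lambda^{-k-1}.
\]
For $k=0$ this gives \eqref{eq:g1} when $|\xi|\le\Lambda/4$. Otherwise $|q|\le2|\xi|\le8|\xi|^2/\Lambda$. The cases $k=0$ and $k=1$ together give the first bound in \eqref{eq:g2}. For the second, choose $k\ge1$ with $\frac14\Lambda^{-k}<|\xi|\le\frac14\Lambda^{1-k}$. Then $|r_k|\le8N|\xi|/\Lambda$, and the other coordinate is at most $2|\xi|$.
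\end{proof}

Call $\xi\in G^*$ \emph{low} if $|\xi|\le\frac18$, and \emph{high} otherwise. An interaction $\xi'+\xi''=\xi$ is a \emph{transfer} if $\xi'$ and $\xi''$ are high and $\xi$ is low. Although $R$ is large, transfers are of bounded strength as $\Lambda\to\infty$, and all other interactions are weak.

\begin{Lemma}\label{lem:sym}
Let $\xi=\xi'+\xi''$ and $P_*=\min(P(\xi'),P(\xi''))$. For $i=1,2$,
\[
|M_i(\xi',\xi'')|\le
\begin{cases}
C\eps^{-3}P_*^3\,N(\xi)&\text{for a transfer},\\[2pt]
C\eps^{-3}\Lambda^{-\alpha}P_*^3\,(1+N(\xi)+|\xi|^2)&\text{otherwise}.
\end{cases}
\]
\end{Lemma}

\begin{proof}
Let $\theta=p_\theta e_0+q_\theta e_1$ be one of $\xi',\xi''$ with $P(\theta)=P_*$, and write $\xi=pe_0+qe_1$. By \eqref{eq:g1}, $|q_\theta|\le8P_*^2/\Lambda$. We have $|\xi'\times\xi''|=|\theta\times\xi|$ and $|\xi'|,|\xi''|\le|\xi|+|\theta|$. Hence
\begin{equation}\label{eq:crude}
|M_i|\le R\,|\theta\times\xi|\,(1+|\theta|/|\xi|).
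\end{equation}
Recall that $R/\Lambda=\eps^{-3}\Lambda^{-\alpha}$ and $R\beta=\eps^{-3}$.

Suppose that $\xi$ is high. Then $1+|\theta|/|\xi|\le8P_*$, and by \eqref{eq:g1}
\[
|\theta\times\xi|\le|p_\theta||q|+|q_\theta||p|\le CP_*^2\,(1+N(\xi)+|\xi|^2)/\Lambda .
\]
The claim follows from \eqref{eq:crude}.

Suppose that $\xi$ and at least one of $\xi',\xi''$ are low. Then $|\theta|\le\frac14$. By \eqref{eq:crude} and \eqref{eq:g2}, $|M_i|\le R|\theta|(|\xi|+|\theta|)\le4P_*R/\Lambda$.

It remains to consider a transfer. In this case $|\xi''|\le P_*$ and $N(\xi)\ge1$. By \eqref{eq:g2},
\[
|M_2|\le R\,|\theta|\,|\xi|^{1-\alpha}P_*^\alpha\le RP_*^2\bigl(4N(\xi)/\Lambda\bigr)^{1-\alpha}\le4\eps^{-3}P_*^2N(\xi).
\]
Since $|\xi''|^2-|\xi'|^2=\pm(|\xi|^2-2\theta\cdot\xi)$, we also have
\[
|M_1|\le\tfrac12R\,|\theta|\,|\xi|+R\,\frac{|(\theta\times\xi)(\theta\cdot\xi)|}{|\xi|^2}.
\]
The first term is at most $2P_*N(\xi)R/\Lambda$. Replacing $\theta$ by $p_\theta e_0$ changes the second by at most $CR|\theta||q_\theta|\le CP_*^3R/\Lambda$. Finally, by \eqref{eq:g2},
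\[
|(e_0\times\xi)(e_0\cdot\xi)|\le|q|\,(|p|+\beta|q|)\le C\bigl(N(\xi)/\Lambda+\beta\bigr)|\xi|^2 .
\]
Thus $|M_1|\le CP_*^3\,(N(\xi)R/\Lambda+R\beta)\le C\eps^{-3}P_*^3N(\xi)$.
\end{proof}

\subsection{One step of the cascade}

For $0\le t\le\tau$ we introduce the weight
\[
W(\xi,t)=P(\xi)^3\exp\bigl(\Phi_{t/\tau}(\xi)+\sqrt t\,|\xi|\bigr).
\]
The factor $e^{\sqrt t|\xi|}$ is the usual one for parabolic smoothing, going back to \cite{FT89}. Let $X$ and $X_\tau$ be the Banach spaces of even $\R^2$-valued functions on $G^*$, and on $G^*\times[0,\tau]$ (continuous in $t$), with norms
\[
\|U^0\|=\sum_\xi W(\xi,0)|U^0(\xi)|,\qquad
\|U\|_{X_\tau}=\sum_\xi\sup_{0\le t\le\tau}W(\xi,t)|U(\xi,t)| .
\]
Put $E(\xi,t)=e^{-t|\xi|^2}U^0(\xi)$. The integral form of \eqref{eq:sys} is
\[
U=E+\Btr(U,U)+\Br(U,U),
\]
where the bilinear operator $\Btr$ collects the transfers and $\Br$ the remaining interactions. We call a map defined on the ball $\{\|U^0\|\le18\}$ \emph{negligible} if both the supremum of its norm and its Lipschitz constant are $o(1)$.

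\begin{Proposition}\label{prop:step}
For $\Lambda$ large and $\|U^0\|\le18$, the system \eqref{eq:sys} has a solution $U\in X_\tau$ with datum $U^0$, such that $\|U\|_{X_\tau}\le C\eps^{-3}\tau$. The map $U^0\mapsto U-E-\Btr(E,E)\in X_\tau$ is negligible.
\end{Proposition}

\begin{proof}
By subadditivity, if $\xi=\xi'+\xi''$ then
\begin{equation}\label{eq:alg}
W(\xi,t)\le8P_*^{-3}\,W(\xi',t)\,W(\xi'',t).
\end{equation}
For $s\le t$ we have $(\sqrt t-\sqrt s)|\xi|\le\frac12+\frac12(t-s)|\xi|^2$. Together with \eqref{eq:drop}, this gives
\[
W(\xi,t)\,e^{-(t-s)|\xi|^2}\le2\,W(\xi,s)\exp\Bigl(-(t-s)\Bigl(\frac{N(\xi)}\tau+\frac{|\xi|^2}2\Bigr)\Bigr).
\]
In particular $\|E\|_{X_\tau}\le2\|U^0\|$. The integral of the last exponential over $0\le s\le t$ is at most $C\tau/(1+N(\xi)+|\xi|^2)$. Hence Lemma~\ref{lem:sym} and \eqref{eq:alg} bound the bilinear operators on $X_\tau$:
\[
\|\Btr\|\le C\eps^{-3}\tau,\qquad \|\Br\|\le C\eps^{-3}\Lambda^{-\alpha}\tau .
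\]

The first norm is not small. However, $\Btr$ depends only on the high frequencies of its arguments, and produces only low ones. So if $\Psi(F)=F+\Btr(F,F)$, then $\Btr(\Psi(F),\Psi(F))=\Btr(F,F)$. Therefore $U=\Psi(E+V)$ is a solution provided that
\[
V=\Br\bigl(\Psi(E+V),\Psi(E+V)\bigr).
\]
On the ball $\|F\|_{X_\tau}\le37$, the map $F\mapsto\Br(\Psi(F),\Psi(F))$ has size and Lipschitz constant at most $\delta=C\eps^{-9}\Lambda^{-\alpha}\tau^3=o(1)$. The contraction principle gives a solution $V$ in the unit ball. As a function of $U^0$, it has size and Lipschitz constant at most $C\delta$. Finally,
\[
U-E-\Btr(E,E)=V+\Btr(E,V)+\Btr(V,E)+\Btr(V,V)
\]
has size and Lipschitz constant at most $C\eps^{-3}\tau\delta=o(1)$.
\end{proof}

In view of \eqref{eq:scal}, the datum for the next step is $\mathcal RU^0$, defined by
\[
(\mathcal RU^0)(\tilde\xi)=-U(\xi,\tau).
\]
Let $U_*\in X$ be equal to $(1,1)$ at $\pm\xi_0$ and to zero elsewhere; its norm is $16$. Let $\Pi$ be the operator of restriction to $\{\pm\zeta_j: j\ge0\}$, and let $Z\subset X$ be its kernel. Let $Y\subset\Pi X$ consist of the functions that vanish at $\pm\zeta_0=\pm\xi_0$. The next proposition says that, near $U_*$, the map $\mathcal R$ expands $Y$ and contracts the $Z$-component.

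\begin{Proposition}\label{prop:hyp}
Let $\Lambda$ be large. For $y\in Y$ and $z\in Z$ of norm at most $\eps^{1/2}$,
\[
\mathcal R(U_*+y+z)=\mathcal Ty+\mathcal F(y,z)+\mathcal G(y,z).
\]
Here $\mathcal T:Y\to\Pi X$ is a linear isomorphism with $\|\mathcal T^{-1}\|\le C\eps$. The maps $\mathcal F$ and $\mathcal G$ take values in $\Pi X$ and $Z$ respectively, their norms at $(0,0)$ are $o(1)$, and
\begin{align*}
\|\mathcal F(y,z)-\mathcal F(y',z')\|&\le C\eps^{-1}\bigl(\eps^{1/2}\|y-y'\|+\|z-z'\|\bigr),\\
\|\mathcal G(y,z)-\mathcal G(y',z')\|&\le C\eps\bigl(\|y-y'\|+\|z-z'\|\bigr).
\end{align*}
\end{Proposition}

\begin{proof}
\emph{Step 1: the leading part of $\mathcal R$.}
By \eqref{eq:shift}, $P(\tilde\xi)\le1+N(\xi)+\Lambda|\xi|$. This is at most $\Lambda P(\xi)$ in general, and at most $5P(\xi)$ if $\xi$ is low, by \eqref{eq:g2}. Using \eqref{eq:drop}, \eqref{eq:shift} and $e^{-L}=\eps^2$, we get
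\begin{align}
W(\tilde\xi,0)&\le\Lambda^3e^{-\sqrt\tau/8}\,W(\xi,\tau)&&\text{if $\xi$ is high},\label{eq:hi}\\
W(\tilde\xi,0)&\le C\min\bigl\{W(\xi,\tau),\ \eps^{2N(\xi)}W(\xi,0)\bigr\}&&\text{if $\xi$ is low}.\label{eq:lo}
\end{align}
The factor in \eqref{eq:hi} is $o(1)$ by our choice of $\tau$. Hence, by Proposition~\ref{prop:step}, $\m R$ maps the ball of radius $18$ into $X$, and differs by a negligible map from the map $\mathcal R_0$ defined by
\[
(\mathcal R_0U^0)(\tilde\xi)=
\begin{cases}
-e^{-\tau|\xi|^2}U^0(\xi)-Q(U^0,U^0)(\xi)&\text{if $\xi$ is low},\\
0&\text{if $\xi$ is high}.
\end{cases}
\]
Here $Q$ is the following sum over transfers:
\begin{gather*}
Q(U,V)_i(\xi)=\sum_{\xi'+\xi''=\xi}I(\xi',\xi'')\,M_i(\xi',\xi'')\,U_1(\xi')\,V_i(\xi''),\\
I(\xi',\xi'')=\int_0^\tau e^{-(\tau-s)|\xi|^2-s(|\xi'|^2+|\xi''|^2)}\dd s\le32 .
\end{gather*}
By Lemma~\ref{lem:sym} and \eqref{eq:alg},
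\begin{equation}\label{eq:Q}
\sum_{\xi\text{ low}}\frac{W(\xi,0)}{N(\xi)}\,|Q(U,V)(\xi)|\le C\eps^{-3}\|U\|\,\|V\| .
\end{equation}
Note that $Q(U_*,U_*)=0$, so that $\mathcal R_0U_*=0$.

\smallskip
\emph{Step 2: the component in $Z$.}
The nonzero elements of $H$ have length at least $\frac12$. So the low frequencies with $N(\xi)=1$ are exactly the $\pm\eta_j$ with $j\ge1$. Their images under $\xi\mapsto\tilde\xi$ are the $\pm\zeta_j$ with $j\ge0$. It follows that $(1-\Pi)\mathcal R_0$ involves only low frequencies with $N(\xi)\ge2$. For these, $N(\xi)\eps^{2N(\xi)}\le2\eps^4$. By \eqref{eq:lo} and \eqref{eq:Q}, the Lipschitz constant of $(1-\Pi)\mathcal R_0$ on the ball of radius $18$ is at most $C\eps^4\eps^{-3}=C\eps$. This proves the assertions on $\mathcal G(y,z)=(1-\Pi)\mathcal R(U_*+y+z)$.

\smallskip
\emph{Step 3: the component in $\Pi X$.}
Let $\mathcal Ty$ be the contribution of $Q(U_*,y)+Q(y,U_*)$ to $\Pi\mathcal R_0(U_*+y+z)$, and set $\mathcal F(y,z)=\Pi\mathcal R(U_*+y+z)-\mathcal Ty$. Up to a negligible map, $\mathcal F$ is made of the values at the frequencies $\pm\eta_j$ of
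\[
e^{-\tau|\xi|^2}z,\qquad Q(U_*,z)+Q(z,U_*),\qquad Q(y+z,y+z).
\]
At these frequencies $N=1$, so \eqref{eq:lo} supplies a factor $\eps^2$. Together with \eqref{eq:Q}, this proves the assertions on $\mathcal F$.

It remains to compute $\mathcal T$. For $j\ge1$, only the pairs $(-\xi_0,\zeta_j)$ and $(\zeta_j,-\xi_0)$ contribute at the frequency $\eta_j$. Uniformly in $j$ we have $\eta_j=\xi_1+O(\Lambda^{-2})$. Since $\beta\to0$ and $\beta\Lambda\to\infty$, it follows that
\[
\xi_0\times\eta_j=\frac{1+o(1)}\Lambda,\qquad
|\zeta_j|^2-|\xi_0|^2=\frac{2\beta}\Lambda(1+o(1)),\qquad
|\eta_j|=\frac{1+o(1)}\Lambda .
\]
For both pairs, therefore, $I=\frac12+o(1)$ and $M_1=-\eps^{-3}(1+o(1))$. Moreover
\[
M_2(-\xi_0,\zeta_j)=-\eps^{-3}(1+o(1)),\qquad M_2(\zeta_j,-\xi_0)=\eps^{-3}(1+o(1)).
\]
Thus, uniformly in $j\ge1$,
\[
(\mathcal Ty)(\zeta_{j-1})=\eps^{-3}\left[\begin{pmatrix}1&0\\-\frac12&\frac12\end{pmatrix}+o(1)\right]y(\zeta_j).
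\]
The matrix is invertible, and $W(\zeta_j,0)$ is comparable to $\eps^{-2j}$ by \eqref{eq:zeta}. So $\mathcal T$ is an isomorphism and $\|\mathcal T^{-1}\|\le C\eps^3\eps^{-2}$.
\end{proof}

\subsection{The infinite cascade}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We look for an orbit $U^{k+1}=\mathcal RU^k$ of the form
\[
U^k=U_*+y_k+z_k,\qquad y_k\in Y,\quad z_k\in Z,\quad z_0=0 .
\]
By Proposition~\ref{prop:hyp}, it suffices to find a fixed point of the map $(y_k,z_k)_{k\ge0}\mapsto(y_k',z_k')_{k\ge0}$ given by
\[
y_k'=\mathcal T^{-1}\bigl(U_*+y_{k+1}-\mathcal F(y_k,z_k)\bigr),\qquad
z_0'=0,\qquad z_{k+1}'=\mathcal G(y_k,z_k).
\]
We use the norm $\sup_k\max(\|y_k\|,\eps^{-1/2}\|z_k\|)$ and the closed ball of radius $\eps^{1/2}$. On this ball the map has Lipschitz constant at most $C\eps^{1/2}$. The image of the zero sequence has norm at most $C\eps+o(1)$. Fix $\eps$ so small that $C\eps^{1/2}\le\frac14$, and then take $\Lambda$ large. The map is then a contraction of the ball into itself, and the orbit exists.

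Let $U^{(k)}\in X_\tau$ be the solution of Proposition~\ref{prop:step} with datum $U^k$. Put $t_0=0$ and $t_{k+1}=t_k+\Lambda^{2k}\tau$, and define
\[
U(\xi,t)=(-1)^k\,U^{(k)}\bigl((\Lambda S)^k\xi,\ \Lambda^{-2k}(t-t_k)\bigr),\qquad t_k\le t\le t_{k+1}.
\]
By \eqref{eq:scal}, this is a global solution of \eqref{eq:sys}. Define $\psi$, $w$ and $u$ by \eqref{eq:ansatz}. Since $W\ge(1+|\xi|)^3$, the Fourier coefficients of $u$ satisfy
\begin{equation}\label{eq:wiener}
\sum_\xi(1+|\xi|)^2\sup_{0\le t\le T}|\hat u(\xi,t)|<\infty\qquad\text{for all }T>0 .
\end{equation}
The integral form of \eqref{NS} holds for each Fourier coefficient, and all series converge absolutely. So $u$ is the mild solution. Its datum corresponds to $U^0=U_*+y_0$, which is supported in $\{\pm\zeta_j\}$. It therefore has the required form.

From now on the constants may depend on $\eps$ and $\Lambda$. On $[t_k,t_{k+1}]$ we have $1+t\asymp\Lambda^{2k}$. The norms $\|U^{(k)}\|_{X_\tau}$ are bounded uniformly in $k$, so on this interval
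\begin{align*}
\|\nabla^\perp\psi(t)\|_\infty&\le R\sum_\xi|\xi|\,|U(\xi,t)|\lesssim\Lambda^{-k},\\
\|w(t)\|_\infty&\le\sum_\xi|\xi|^\alpha|U(\xi,t)|\lesssim\Lambda^{-k\alpha}.
\end{align*}
For the lower bounds, note that $U(\xi_k,t_k)=(-1)^k(1,1)$. By Parseval's identity,
\[
\langle|\nabla^\perp\psi(t_k)|^2\rangle\ge R^2\Lambda^{-2k},\qquad
\langle w(t_k)^2\rangle\ge\Lambda^{-2k\alpha}.
\]
Both mean values are nonincreasing in time, by the energy identities for the two equations \eqref{eq:red}; these are justified by \eqref{eq:wiener}. Comparing $t$ with $t_{k+1}$, we conclude that
\begin{align*}
\langle|\nabla^\perp\psi(t)|^2\rangle&\asymp\|\nabla^\perp\psi(t)\|_\infty^2\asymp(1+t)^{-1},\\
\langle w(t)^2\rangle&\asymp\|w(t)\|_\infty^2\asymp(1+t)^{-\alpha}.
\end{align*}
This proves \eqref{eq:main} for $n\ge3$ and $\alpha<1$. The field $\nabla^\perp\psi$ is itself a solution in the plane. Completed with zero components, it gives the case $\alpha=1$ for all $n\ge2$.
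\end{proof}

\begin{Remark}
The datum belongs to $BMO^{-1}$. For $\alpha<1$ it cannot be small there, by \cite{KT}. The coefficient of $w(t_k)$ at $\xi_k$ shows that
\[
\|u(t_k)\|_{\dot B^{-1}_{\infty,\infty}}\gtrsim t_k^{(1-\alpha)/2}.
\]
Thus a global smooth solution can become unbounded in the weakest critical norm. In contrast, global solutions with data in the closure of the Schwartz class tend to zero in critical norms \cite{GIP,ADT}.
\end{Remark}

\section{Applications}

\subsection{Homogeneous statistical solutions}

Consider a random solution of \eqref{NS} whose law is invariant under translations. It is called isotropic if the law is also invariant under $O(n)$. Its mean energy $\mathbb E|u(x,t)|^2$ does not depend on $x$. Its initial spectral measure is the Fourier transform of the correlation $h\mapsto\mathbb E\,[u_0(x+h)\cdot u_0(x)]$.

\begin{Corollary}\label{cor:stat}
Let $n\ge3$. There are homogeneous and isotropic random solutions of \eqref{NS}, almost surely global and smooth, with initial spectral measure supported in $\{\frac34\le|\xi|\le\frac54\}$, of each of the following two kinds.
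\begin{itemize}
\item[(i)] For any given $0<\alpha\le1$: the solution is bounded by a deterministic constant, and $\mathbb E|u(x,t)|^2\asymp(1+t)^{-\alpha}$.
\item[(ii)] The quantity $\sup_t\|u(t)\|_\infty$ has finite moments of all orders, and $t^\gamma\,\mathbb E|u(x,t)|^2\to\infty$ as $t\to\infty$ for every $\gamma>0$.
\end{itemize}
\end{Corollary}

\begin{proof}
Take the solution of Theorem~\ref{th:main}. For each character $g$ of the discrete group $G$, the field $\sum_\xi g(\xi)\hat u(\xi,t)e^{i\xi\cdot x}$ is again a real solution. It is bounded by $K=\sup_t\sum_\xi|\hat u(\xi,t)|$, which is finite by the proof of the theorem. Choose $g$ according to the Haar measure of the compact dual group. A translation multiplies $g$ by a fixed character, so the law is homogeneous. By orthogonality, the spectral measure is $\sum_\xi|\hat u(\xi,t)|^2\delta_\xi$, with total mass $\langle|u(t)|^2\rangle$. Applying an independent uniformly distributed element of $O(n)$ proves (i).

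For (ii), let $K_m$ be the above bound for $\alpha=1/m$. Choose the $m$-th law with probability $p_m>0$, where $\sum_mp_me^{K_m}<\infty$. The mean energy of the mixture is $\gtrsim(1+t)^{-1/m}$ for each $m$.
\end{proof}

\subsection{Two-sided estimates for Leray solutions}

Let $u_0\in L^2(\R^3)$ have its Fourier transform supported in $\{\frac12\le|\xi|\le2\}$. Then $\|e^{t\Delta}u_0\|_2^2\le e^{-t/2}\|u_0\|_2^2$, and Wiegner's theorem gives $\|u(t)\|_2^2=O(t^{-5/2})$. Our next result shows that the onset of this regime is not controlled by the wavelength and the amplitude of the datum.

\begin{Corollary}\label{cor:leray}
Let $0<\alpha\le1$. There is a constant $K$ with the following property. For every $T>0$ there is a nonzero divergence-free $u_0\in\mathcal S(\R^3)$, with $\|u_0\|_\infty\le K$ and $\hat u_0$ supported in $\{\frac12\le|\xi|\le2\}$, such that every Leray solution arising from $u_0$ satisfies
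\[
K^{-1}(1+t)^{-\alpha}\le\frac{\|u(t)\|_2^2}{\|u_0\|_2^2}\le K(1+t)^{-\alpha},\qquad 0\le t\le T .
\]
\end{Corollary}

\begin{proof}
Let $\bar u$ be the solution of Theorem~\ref{th:main}, and let $\delta>0$. Below, $C_T$ denotes constants that depend only on $\bar u$ and $T$. Let $v$ be the sum of the Fourier series of $\bar u$ over a finite symmetric set of frequencies. By \eqref{eq:wiener}, if this set is large enough then
\[
\partial_tv-\Delta v+v\cdot\nabla v+\nabla\pi=f,\qquad
\|f\|_\infty+\|v-\bar u\|_\infty\le\delta\quad\text{on }[0,T],
\]
where $\pi$ and $f$ are trigonometric polynomials. Also $\|v\|_\infty+\|\nabla v\|_\infty\le C_T$. Write $v=\operatorname{curl}A$, where $A$ has the same frequencies as $v$.

Choose $\chi\in\mathcal S(\R^3)$, not zero, with $0\le\chi\le1$, $\hat\chi$ compactly supported and $\|\chi^2-\chi\|_2\le\delta\|\chi\|_2$. It is obtained by convolving the indicator function of a ball with a nonnegative band-limited approximate identity. Put
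\[
\chi_\ell=\chi(\cdot/\ell),\qquad V=\operatorname{curl}(\chi_\ell A),\qquad u_0=V(0).
\]
For large $\ell$, the datum $u_0$ has the required Fourier support, and $\|u_0\|_\infty$ is bounded independently of $T$. Moreover
\[
\partial_tV-\Delta V+V\cdot\nabla V+\nabla(\chi_\ell\pi)=\chi_\ell f+(\chi_\ell^2-\chi_\ell)\,v\cdot\nabla v+r .
\]
Each term of $r$ contains a derivative of $\chi_\ell$, so $\|r\|_2=O(\ell^{1/2})$, whereas $\|\chi_\ell\|_2=\ell^{3/2}\|\chi\|_2$. For large $\ell$, the right-hand side thus has $L^2$ norm at most $C_T\delta\|\chi_\ell\|_2$, and $\|\nabla V\|_\infty\le C_T$.

The usual weak--strong stability estimate, which uses only the energy inequality from time zero, gives $\|u(t)-V(t)\|_2\le C_T\delta\|\chi_\ell\|_2$ on $[0,T]$. As $\ell\to\infty$, the ratio $\|V(t)\|_2^2/\|\chi_\ell\|_2^2$ tends to $\langle|v(t)|^2\rangle$ uniformly on $[0,T]$. Taking $\delta$ small and then $\ell$ large, we obtain
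\[
\tfrac12\langle|\bar u(t)|^2\rangle\le\frac{\|u(t)\|_2^2}{\|\chi_\ell\|_2^2}\le2\langle|\bar u(t)|^2\rangle,\qquad 0\le t\le T .
\]
The conclusion follows from \eqref{eq:main}.
\end{proof}

\section{On the genericity of unbounded planar flows}

Let $C_{0,\sigma}$ be the closure in $L^\infty(\R^2)$ of the smooth, compactly supported, divergence-free fields. Every datum in $C_{0,\sigma}$ generates a global mild solution \cite{GMS}. By the standard local theory, the map $u_0\mapsto u(t)$ is continuous in the uniform norm for each $t$.

\begin{Theorem}\label{th:gen}
For $u_0$ in a residual subset of $C_{0,\sigma}$, the solution of \eqref{NS} in $\R^2$ satisfies
\[
\liminf_{t\to\infty}\|u(t)\|_\infty=0
\qquad\text{and}\qquad
\limsup_{t\to\infty}\|u(t)\|_\infty=\infty .
\]
In particular, the data whose solution stays bounded form a meager set.
\end{Theorem}

The proof rests on explicit Euler flows, made of nested vortices that move like epicycles. Gluing circular flows to produce unsteady solutions is a known device; see \cite{CF,EPT}.

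\begin{Lemma}\label{lem:euler}
For every integer $m\ge0$ there is a smooth solution $V$ of the Euler equations in $\R^2$, supported in the closed unit disc at all times, such that $\|V(0)\|_\infty\le3$ and $\|V(\pi)\|_\infty\ge3m/4$.
\end{Lemma}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ on $[0,\frac9{10}]$ and to $0$ on $[1,\infty)$. Define $V_0=0$ and
\[
V_{m+1}(z,t)=i\chi(|z|)z+e^{it}\,V_m\bigl(3e^{-it}z-\tfrac32,\ 3t\bigr).
\]
These fields are smooth, divergence-free, $2\pi$-periodic in time and supported in the unit disc.

We check by induction that they solve the Euler equations. The field $F(z,t)=V_m(3z-\frac32,3t)$ is a solution supported in $\{|z|\le\frac56\}$; call its vorticity $\omega$. In $\{|z|<\frac9{10}\}$ we have $V_{m+1}=iz+e^{it}F(e^{-it}z,t)$. Its vorticity is $2+\omega(e^{-it}z,t)$, which is transported by $V_{m+1}$. In $\{|z|>\frac56\}$, $V_{m+1}$ is a steady circular flow. So $\partial_tV_{m+1}+V_{m+1}\cdot\nabla V_{m+1}$ is curl-free and compactly supported. It is therefore the gradient of a compactly supported function.

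The point $\frac34$ is fixed by $z\mapsto3z-\frac32$, so $V_m(\frac34,0)=3im/4$. At time $\pi$,
\[
V_m(z,\pi)=i\sum_{j=0}^{m-1}(-1)^j\chi(|z_j|)z_j,\qquad z_0=z,\quad z_{j+1}=-3z_j-\tfrac32 .
\]
If this sum is not zero, let $k\le m-1$ be the last index with $|z_k|\le1$. Since $|z_{j+1}|\le1$ implies $|z_j|\le\frac56$, we have $\chi(|z_j|)=1$ for $j<k$. The recursion has the fixed point $-\frac38$, so $|z_j+\frac38|\le2\cdot3^{j-k}$ for $j\le k$. The signs alternate, and hence
\[
|V_m(z,\pi)|\le1+\tfrac38+2\sum_{l\ge1}3^{-l}\le3 .
\]
It remains to take $V(\cdot,t)=V_m(\cdot,t+\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
For $k\ge1$, the sets
\begin{align*}
\mathcal A_k&=\{u_0:\ \|u(t)\|_\infty<1/k\ \text{ for some }t>k\},\\
\mathcal B_k&=\{u_0:\ \|u(t)\|_\infty>k\ \text{ for some }t>k\}
\end{align*}
are open in $C_{0,\sigma}$. It is enough to show that they are dense. Let $b$ be a smooth, compactly supported, divergence-free field.

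The solution with datum $b$ has bounded energy and bounded vorticity $\omega$. Moreover $\|\omega(t)\|_2$ is nonincreasing and square integrable, so it tends to zero. Hence $\|u(t)\|_\infty\lesssim\|u(t)\|_2^{1/3}\|\omega(t)\|_4^{2/3}\to0$, and $b\in\mathcal A_k$.

Now let $\delta>0$, and take $V$ from Lemma~\ref{lem:euler} with $m\delta>4k$. Consider the rescaled Euler flow
\[
V^\ell(x,t)=\delta\,V(x/\ell,\ \delta t/\ell),\qquad 0\le t\le T_\ell=\pi\ell/\delta .
\]
The datum $u_0=b+V^\ell(0)$ is within $3\delta$ of $b$. It is smooth and has finite energy. The difference $d=u-V^\ell$ satisfies
\[
\frac{{\rm d}}{{\rm d}t}\|d\|_2^2\le2\|\nabla V^\ell\|_\infty\|d\|_2^2+\|\nabla V^\ell\|_2^2\le\frac c\ell\,\|d\|_2^2+c,
\]
where $c$ does not depend on $\ell$. By Gronwall's lemma, $\|d(T_\ell)\|_2^2=O(\ell)$ as $\ell\to\infty$. On the other hand, $|V^\ell(T_\ell)|>m\delta/2>2k$ on a set of measure at least $c'\ell^2$, with $c'>0$ independent of $\ell$. If $\|u(T_\ell)\|_\infty\le k$, then $\|d(T_\ell)\|_2^2\ge c'k^2\ell^2$, which is impossible for large $\ell$. Thus $u_0\in\mathcal B_k$ for large $\ell$, and $\mathcal B_k$ is dense.
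\end{proof}

\end{document}
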